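\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{surone}{Condition (SUR1)}
\newtheorem*{surtwo}{Condition (SUR2)}
\newtheorem*{surthree}{Condition (SUR3)}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{rmq}{Remark}

\title{A Short Proof of Marqu\`es' Criterion for\\Stable Universal Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marqu\`es gave three characterizations of the small categories whose slices carry only rigid Grothendieck topologies. We prove this theorem by one cycle of four short implications, starting from the axioms of a topology. A non-rigid topology is read as a strategy in the game of split epi, and necessity comes from a single irreducible object. We also show that idempotents split in any small category whose topologies are all rigid, which answers a question of Marqu\`es, and that a slice of such a category can have a non-rigid topology.
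\end{abstract}

Let $\cC$ be a small category. A Grothendieck topology on $\cC$ is \emph{rigid} when every object is covered by irreducible objects. Its sheaves are then the presheaves on a full subcategory. Following Marqu\`es \cite{Mar}, we say that $\cC$ is \emph{universally rigid} if all its topologies are rigid, and \emph{stably universally rigid} if this holds for each slice $\cC_{/X}$. Universal rigidity was first established for particular classes:
\begin{enumerate}[label=(C\arabic*)]
\item Cauchy-complete categories with finite slices \cite[C2.2.21]{Joh}, \cite[Prop.~4.10]{KL};
\item categories with (split epi, split mono) factorizations and finitely many subobjects of each object \cite[Cor.~3.3]{Men};
\item Artinian posets \cite[Thm.~2.12]{Lin}.
\end{enumerate}
The main theorem of \cite{Mar} covers these cases by characterizing stable universal rigidity in three ways. A related criterion for directed categories is due to Di, Li and Liang \cite[Thm.~1.4]{DLL}.

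This note gives a simpler proof of the theorem of Marqu\`es, for arbitrary small categories. The proof in \cite{Mar} consists of six implications, a lemma on slices and a lemma on the double negation topology. Necessity is proved there in three cases, using Cauchy completions and the correspondence between topologies and subtoposes. Two changes remove much of this work.

First, the stability and transitivity axioms match the two kinds of moves in Marqu\`es' game, so a non-rigid topology on a slice is already a strategy. This one strategy replaces the three that are built for Reducer in \cite{Mar}, as well as the induction on images and the lemma on slices. Second, instead of building a non-rigid topology for each way in which the criterion can fail, we use rigidity once to obtain an irreducible object. That object both stops a descending chain and gives a good presentation of its last term. No sheaves, subtoposes or Cauchy completions are needed.

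\begin{rmq}
The theorem and the three conditions are due to Marqu\`es. The topology in Lemma~\ref{lem:irreducible} is the double negation topology of a full subcategory, extended to the ambient category. Its use for this problem comes from \cite{Lin,Mar}, and the link between its irreducible objects and split epimorphisms comes from \cite[\S2]{Mar}. In Lemma~\ref{lem:conditions}, the strategy of Cleaner condenses the proof of (SUR3)~$\Rightarrow$~(SUR1) in \cite{Mar}, and the splitting of idempotents spells out a remark made there. All comparisons are with the arXiv text of \cite{Mar}; we have not consulted the corrected published version.
\end{rmq}

\paragraph{Notations} As in \cite{Mar}, composition is in diagrammatic order: $fg$ is $f$ followed by $g$. Thus $r$ is a split epimorphism when it has a left inverse, $sr=\id$. The pullback of a sieve $S$ along $f$ is $f^*S=\{r \mid rf\in S\}$.

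\section{The three characterizations}

For morphisms $f,g$ with the same codomain $X$, write $f\le g$ if $f=rg$ for some $r$. Write $f\sim g$ if $f\le g\le f$, and $f<g$ if $f\le g$ and $f\not\sim g$. In the language of \cite{Mar}, these relations compare the images of $f$ and $g$. The classes of $\sim$ form the \emph{poset reflection} of $\cC_{/X}$. It is \emph{Artinian} if it has no infinite strictly decreasing sequence, or equivalently if each non-empty subset has a minimal element. Call $g$ \emph{clean} if $rg\sim g$ holds only when $r$ is a split epimorphism.

\begin{surone}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item Every slice of $\cC$ has an Artinian poset reflection.
\item For every morphism $f$, there is a clean $g$ with $g\sim f$.
\end{enumerate}
\end{surone}

A position in the \emph{game of split epi} is a morphism $f$ of $\cC$, and two players move in turn. \emph{Cleaner} may replace $f$ by any $g$ such that $f=rg$ for a split epimorphism $r$; note that $g\sim f$. \emph{Reducer} may replace $f$ by any $rf$ where $r$ is not a split epimorphism. Infinite plays are won by Reducer, and plays in which Reducer gets stuck are won by Cleaner.

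\begin{surtwo}
Cleaner can force a win in the game of split epi.
\end{surtwo}

We require this from every position and for either first player. The proof will show that restricting the initial positions to identities, or fixing the first player, gives an equivalent condition.

\begin{surthree}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item $\cC$ is Cauchy-complete, that is, its idempotents split.
\item Every slice of $\cC$ has an Artinian poset reflection.
\item Every monoid $\End(X)$ has enough idempotents on the left: if $f\in\End(X)$ has no left inverse, then $ef^n=f^n$ for some idempotent $e\ne\id_X$ and some $n\ge1$.
\end{enumerate}
\end{surthree}

\begin{thm}[Marqu\`es]\label{thm:main}
For a small category $\cC$, each of \textup{(SUR1)}, \textup{(SUR2)} and \textup{(SUR3)} holds if and only if $\cC$ is stably universally rigid.
\end{thm}

\section{The proof}

Lemmas~\ref{lem:game}, \ref{lem:conditions} and~\ref{lem:necessary} below form the cycle
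\[
\text{(SUR1)}\Rightarrow\text{(SUR3)}\Rightarrow\text{(SUR2)}\Rightarrow\text{stable universal rigidity}\Rightarrow\text{(SUR1)}.
\]

Recall the axioms of a topology. Maximal sieves cover. Pullbacks of covering sieves cover (\emph{stability}). If $S$ covers and $f^*T$ covers for all $f\in S$, then $T$ covers (\emph{transitivity}). An object is \emph{irreducible} if no sieve but the maximal one covers it. The topology is \emph{rigid} if each object $X$ is covered by the sieve $R_X$ of morphisms into $X$ that factor through an irreducible object \cite[C2.2.18]{Joh}.

We use two facts about split epimorphisms. If $tr$ is one, then so is $r$. Hence the morphisms into $X$ that are not split epimorphisms form a sieve $\partial X$, which is the largest non-maximal sieve on $X$. Also, an idempotent $e$ that is a split epimorphism is an identity, since $se=\id$ gives $e=see=se=\id$.

\begin{lem}\label{lem:game}
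\textup{(SUR2)} implies stable universal rigidity.
\end{lem}

\begin{proof}
Suppose that $\cC_{/X}$ has a non-rigid topology, and let $x:Y\to X$ be an object not covered by $R=R_x$. The morphisms into $x$ are just the morphisms $f$ of $\cC$ with codomain $Y$, regarded as $f:fx\to x$. In particular, a sieve on an object of the slice is the same thing as a sieve on its domain. Call $f$ \emph{bad} if $f^*R$ does not cover $fx$. The position $\id_Y$ is bad, and we show that Reducer can keep the position bad forever.

If Cleaner moves from a bad $f=rg$ to $g$, then $g$ is bad by stability, because $f^*R=r^*(g^*R)$.

Suppose that Reducer has to move from a bad $f$. Then $f\notin R$, so $fx$ is not irreducible and has a non-maximal covering sieve $S$. By transitivity, $rf$ is bad for some $r\in S$. Since $S$ contains no split epimorphism, Reducer may move to $rf$.
\end{proof}

\begin{lem}\label{lem:conditions}
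\textup{(SUR1)} implies \textup{(SUR3)}, and \textup{(SUR3)} implies \textup{(SUR2)}.
\end{lem}

\begin{proof}
(SUR1) $\Rightarrow$ (SUR3). Let $e$ be an idempotent. Take a clean $g\sim e$ and write $e=rg$. As $g\le e$, we have $grg=ge=g$. So $gr$ is idempotent, and it is a split epimorphism because $g$ is clean. Thus $gr=\id$, and $e$ splits.

Let $f:X\to X$. The sequence $f\ge f^2\ge\cdots$ gives $n\ge1$ with $f^{n+1}\sim f^n$. Take a clean $g\sim f^n$ and write $f^n=rg$. Since $rg\sim g\sim frg$, both $r$ and $fr$ are split epimorphisms. If $sr=\id$, then $e=rs$ is an idempotent with $ef^n=f^n$. Either $e\ne\id$, or $r$ is invertible and $f=(fr)r^{-1}$ has a left inverse.

\medskip
(SUR3) $\Rightarrow$ (SUR2). In position $f$, Cleaner takes an idempotent $e$ with $ef=f$ that is minimal for $\le$ among such idempotents, splits it as $e=rs$ with $sr=\id$, and moves to $g=sf$. This is allowed since $f=rg$. It suffices to show that $g$ is clean: each answer of Reducer is then strictly below $f$, so no play is infinite.

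Let $kg\sim g$, say $ug=g$ with $u=tk$. Suppose that $k$ is not a split epimorphism. Then neither is $u$, so $du^n=u^n$ for some $n$ and some idempotent $d\ne\id$. From $u^ng=g$ we get $dg=g$. Hence $rds$ is an idempotent with $(rds)f=f$ and $rds=(rds)e\le e$. By minimality, $e=v\,rds$ for some $v$. But then $\id=ser=(svr)d$, which forces $d=\id$, a contradiction.
\end{proof}

It remains to deduce (SUR1) from rigidity.

\begin{lem}\label{lem:irreducible}
Let $K$ be a non-empty set of objects in a universally rigid category $\cE$. There is an object $Z$ of $\cE$ that receives a morphism from some member of $K$, and such that every morphism from a member of $K$ to $Z$ is a split epimorphism.
\end{lem}

\begin{proof}
In this proof, $A$ and $B$ range over $K$. Declare that a sieve $S$ on $Z$ covers if
\[
\text{for every } a:A\to Z \text{ there is } k:B\to A \text{ with } ka\in S.
\]
Maximal sieves cover. For stability along $f$, apply the definition to the morphisms $af$. For transitivity, given $a$, choose $k$ with $ka\in S$. Applying the definition to $(ka)^*T$ and $\id_B$ then gives $k'$ with $k'ka\in T$.

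This topology is rigid, and the empty sieve covers no member of $K$. So there is an irreducible object $Z$. As $\partial Z$ does not cover, there is $a:A\to Z$ such that $ka$ is a split epimorphism for every $k:B\to A$. In particular $a$ is one, so every morphism $B\to Z$ has the form $ka$.
\end{proof}

\begin{lem}\label{lem:necessary}
Stable universal rigidity implies \textup{(SUR1)}.
\end{lem}

\begin{proof}
Let $f_0\ge f_1\ge\cdots$ be morphisms into $X$. Apply Lemma~\ref{lem:irreducible} to $K=\{f_0,f_1,\dots\}$ in $\cC_{/X}$. We get $g$ and $n$ such that $f_n\le g$, and such that in every factorization $f_m=rg$ the morphism $r$ is a split epimorphism (in $\cC_{/X}$, hence in $\cC$). So $f_m\sim g$ for all $m\ge n$, which proves~(i).

Moreover, $g$ is clean. Indeed, if $rg\sim g$, then $f_n=trg$ for some $t$, so $tr$ is a split epimorphism and so is $r$. Taking a constant sequence proves~(ii).
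\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}

The proof of Lemma~\ref{lem:game} applies unchanged when $X$ is any presheaf and $\cC_{/X}$ is its category of elements. We recover the fact, noted in \cite{Mar}, that the three conditions make all these categories universally rigid. The terminal presheaf gives $\cC$ itself.

We end with two results on universal rigidity without slices, neither of which was used above. The disclaimer in \cite{Mar} withdraws a proof that universally rigid categories are Cauchy-complete, and leaves the statement open. It can be proved by restricting the morphisms $k$ of Lemma~\ref{lem:irreducible} to split monomorphisms.

\begin{prop}
Every universally rigid category $\cC$ is Cauchy-complete.
\end{prop}

\begin{proof}
Embed $\cC$ in its category of presheaves, and split a given idempotent $e:X\to X$ there as $e=pi$, with $p:X\to E$ and $ip=\id_E$. Let $k$ and $k'$ range over the split monomorphisms $E\to E$. Declare that a sieve $S$ on $Z\in\cC$ covers if for every $a:E\to Z$ there is $k$ with $pka\in S$. The first two axioms hold as before. For transitivity, if $(pka)^*T$ covers $X$, then testing it on $i$ gives $k'$ with $pk'ka=(pk'i)(pka)\in T$.

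By rigidity, some $pki$ factors through an irreducible object $Z$. So does the split monomorphism $ki=i(pki)$, which yields a split monomorphism $j:E\to Z$. Since $\partial Z$ does not cover, there is $a:E\to Z$ such that $pka$, and hence $ka$, is a split epimorphism for every $k$. Taking $k=\id_E$ gives $t$ with $ta=\id_Z$. Taking $k=jt$ then shows that $j=jta$ is a split epimorphism. So $j$ is invertible, and $e$ splits through $Z$.
\end{proof}

For directed categories, universal rigidity and stable universal rigidity coincide \cite[Remark~1.5]{DLL}. In general they do not, so the slices cannot be removed from Theorem~\ref{thm:main}.

\begin{exmp}
Let $\cC$ have as objects the sets $[n]=\{1,\dots,n\}$ for $n\ge0$. A morphism is a partial injection whose image is some $[j]$ and which fixes $1,\dots,j-1$. We call $j$ its \emph{rank}. These maps are closed under composition, they satisfy $f(l)\le l$ wherever they are defined, and a morphism of rank $j$ factors through $[j]$. The morphisms $f_l:[l]\to[1]$ with $f_l(l)=1$ satisfy $f_1>f_2>\cdots$, so $\cC$ is not stably universally rigid.

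Consider any topology on $\cC$. If all objects are irreducible, it is rigid. Otherwise, let $n$ be least such that $[n]$ is not irreducible, so that $\partial[n]$ covers. For $m\ge n$, let $S_m$ be the covering sieve obtained by pulling $\partial[n]$ back along the partial identity $[m]\to[n]$. If $n=0$, every $S_m$ is empty and the topology is rigid.

Let $n\ge1$. A morphism into $[n]$ that fixes $n$ is a split epimorphism. So no member of $S_m$ fixes $n$, and in particular all have rank at most $n$. Let $f:[m']\to[m]$ be in $S_m$. If its rank is less than $n$, then $f\in R_{[m]}$. Otherwise $f(l)=n$ for some $l>n$. The image of each $g\in S_{m'}$ misses $l$, so $gf$ has rank less than $n$, and thus $f^*R_{[m]}\supseteq S_{m'}$. By transitivity, $R_{[m]}$ covers $[m]$ for all $m\ge n$. The other objects are irreducible, so the topology is rigid. Hence $\cC$ is universally rigid.
\end{exmp}

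\end{document}
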